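\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tR}{\widetilde R}

\title{Complete $\omega$-Regular Supermartingale Certificates\\ in Smoothed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete supermartingale proof rules for $\omega$-regular properties guarantee that a certificate exists, but give no way to find one. We give a synthesis algorithm for nonlinear hybrid systems on bounded continuous state spaces with bounded additive noise. Verification of these systems is undecidable. We prove that it becomes polynomial, in every fixed dimension, once a single number is perturbed: the amplitude of the noise. For all but an $\eta$-fraction of amplitudes, linear programming yields a scalar-valued certificate whose bound is within $\eps$ of the true probability, and is exact for almost-sure properties. The running time is polynomial in $1/\eps$, $1/\eta$ and the parameters of the system. The same procedure converges at all but finitely many amplitudes. The main step is a perturbation theorem for infinite-horizon probabilities, with a polynomial bound that involves no time horizon, mixing time or spectral gap. We also show that the result fails without the exceptional amplitudes, on unbounded state spaces, and for optimal values of Markov decision processes.
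\end{abstract}

\section{Introduction}

A supermartingale certificate proves a temporal property of a stochastic system through inequalities about a single step. The theory of such certificates has recently become complete. Majumdar and Sathiyanarayana~\cite{MS25} gave a complete rule for almost-sure termination on countable state spaces, and Labbadi et al.~\cite{LMSS26} gave one on general state spaces. Abate, Giacobbe, Ichtchenko and Roy~\cite{AGIR26} showed how to lift such rules to all $\omega$-regular properties. They insist on scalar-valued certificates because these are what synthesis tools search for, and they leave automation as an open question.

There are two obstacles to complete automation on continuous state spaces. The first is undecidability, which persists when the state space is bounded and every coordinate is noisy (Theorem~\ref{thm:limits}). The second is the time scale. A noisy system may linger for an exponentially long time before its fate is decided. The classical error bound for a grid approximation grows with the time horizon~\cite{AKLP10}, and its infinite-horizon versions depend on absorbing sets and contraction rates~\cite{TA14}. These are unknown in advance, and can call for an exponentially fine grid even in dimension one.

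We overcome both obstacles for systems of the form
\[
 q_{n+1}=g(q_n,x_n),\qquad x_{n+1}=f(q_n,x_n)+r\,\xi_n .
\]
Here $q_n$ is a discrete mode, $x_n\in[0,1]^d$, the map $f$ is piecewise Lipschitz, and $\xi_n$ is bounded noise, for instance uniform or triangular. We assume no irreducibility, contraction or robustness. We only allow the algorithm to be inaccurate, though still sound, on a small fraction of the amplitudes $r$, as in smoothed analysis~\cite{ST04,BV06}.

The proof rests on the observation that a small change of the dynamics is dominated, multiplicatively, by a small increase of the amplitude. We sample the system at random times to obtain a finite Markov chain with exactly the same limit behaviour. After truncation and rescaling, the entries of this chain are monotone in $r$. Away from a few thresholds, each entry is either zero or has a logarithm of polynomial size. A monotone function of polynomial range is almost constant on most short intervals. Hence, for most $r$, a grid of polynomial size reproduces every entry with small \emph{relative} error, however small the entry is. Relative errors do not accumulate over time in a finite chain.

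We obtain three results. Theorem~\ref{thm:stability} is the perturbation theorem. Theorem~\ref{thm:main} turns it into a synthesis algorithm that is $\eps$-complete for quantitative properties and complete for almost-sure ones. To our knowledge, these are the first polynomial bounds for $\omega$-regular verification of such systems without a hypothesis on their long-run behaviour. Theorem~\ref{thm:limits} shows that three natural extensions are undecidable.

\section{Noisy Systems and Probabilistic Reactivity}

We write $|\cdot|$ for the maximum norm. Inequalities between kernels hold at every state and on every measurable set. All constants hidden in $O(\cdot)$ are absolute.

\begin{definition}[Noisy System]\label{def:system}
A noisy system of dimension $d$ and size $M\ge\max\{d,2\}$ consists of the following data.
\begin{enumerate}
\item A state space $S=Q\times[0,1]^d$ with at most $M$ modes, and an initial distribution $\mu$.
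\item A partition of $S$ into \emph{pieces} $\{q\}\times X$, where each $X$ is a convex Borel set containing a cube of side $1/M$.
\item A map $g\colon S\to Q$ that is constant on each piece, and a map $f\colon S\to[0,1]^d$ that is $M$-Lipschitz on each piece.
\item A probability density $\rho$ on $\Real^d$ with $\rho\ge M^{-d}$ on $[-1,1]^d$. The set $K=\{\rho>0\}$ is convex, and $\rho^{1/m}$ is concave on $K$ for some integer $1\le m\le M$.
\item A nominal amplitude $r_0\ge1/M$ such that $f(s)+3r_0K\subseteq[0,1]^d$ for all $s\in S$.
\end{enumerate}
For $0<r\le3r_0$, the kernel $P_r(s,\cdot)$ is the law of $(g(s),f(s)+r\xi)$, where $\xi$ has density $\rho$.
\end{definition}

There are at most $M^{d+1}$ pieces, and $3r_0\le1/2$. The map $f$ may be discontinuous across pieces. Up to scaling, the condition on $\rho$ admits uniform and truncated Gaussian distributions on convex bodies around the origin, and products of triangular distributions. We put $D=d+m$ and $\rho_r(z)=r^{-d}\rho(z/r)$.

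We write $\Phi_0,\Phi_1,\dots$ for the trajectory. The events $\Fin(A)$ and $\Inf(A)$ say that it visits $A$ finitely and infinitely often, respectively.

\begin{definition}[Reactivity]
A Streett condition is a list $(A_1,B_1),\dots,(A_k,B_k)$ of pairs of unions of pieces. Its reactivity property is $L=\bigcap_{i=1}^k\bigl(\Fin(A_i)\cup\Inf(B_i)\bigr)$. We write $p(r)$ for the probability of $L$ under $\mu$ and $P_r$.
\end{definition}

Whether $L$ holds depends only on the random set $\Lim$ of pieces that are visited infinitely often.

\begin{remark}[$\omega$-Regular Properties]\label{rem:regular}
Suppose that the atomic propositions are constant on pieces. The product of a noisy system with a deterministic Streett automaton is again a noisy system: the automaton state joins the mode, and $M$ is multiplied by the number of automaton states. Every $\omega$-regular property is thereby reduced to reactivity, as in~\cite{AGIR26}. With a deterministic parity automaton, both the property and its negation become Streett conditions on the same product.
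\end{remark}

\begin{example}[A Long Game]\label{ex:game}
Let $d=1$ and $r_0\le1/100$, and let $\xi$ be uniform on $(-2,2)$. A score $x$ starts uniformly in $[3/8,5/8]$. While $x\in[1/4,3/4]$, it is pushed towards the centre: $f(x)=x+r_0$ for $x<1/2$, and $f(x)=x-r_0$ otherwise. When $x$ leaves this interval, the system enters an absorbing mode \emph{Win} or \emph{Lose}, according to the side. The size is $O(1/r_0)$, and the probability of winning is $1/2$ by symmetry.

By Hoeffding's inequality, the game typically lasts $e^{\Omega(1/r_0)}$ steps. Adding a jump to \emph{Win} with a suitable probability $e^{-\Omega(1/r_0)}$ per step therefore makes winning nearly certain. An analysis that only controls the one-step error in total variation needs exponential accuracy here.
\end{example}

Relative errors behave much better, by a classical fact about finite chains.

\begin{lemma}[Freidlin and Wentzell]\label{lem:fw}
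Let $G$ and $G'$ be stochastic $N\times N$ matrices with $e^{-\theta}G\le G'\le e^{\theta}G$ entrywise. Then they have the same recurrent classes. From any state, their probabilities of reaching a given recurrent class differ by a factor of at most $e^{2\theta N}$.
\end{lemma}
\begin{proof}
The two chains have the same graph. By~\cite[Chapter~6, Lemma~3.3]{FW}, the probability of reaching a recurrent class from a transient state is a ratio of two sums indexed by forests of this graph. Each summand is a product of at most $N$ entries, one for each transient state.
\end{proof}

\section{Stability of Almost-Sure and Quantitative Reactivity}\label{sec:stability}

We show that, at most amplitudes, the law of $\Lim$ is insensitive to inverse-polynomial changes of the system. We begin with the inequality that trades a displacement for extra noise.

\begin{lemma}[Dilation]\label{lem:dilation}
Let $0<r<r'\le1$ and $|z-z'|\le r'-r$. Then
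\[
 r^D\rho_r(z)\le (r')^D\rho_{r'}(z').
\]
If $\rho_r(z)>0$, then also $\rho_{r'}(z')\ge(r'-r)^mM^{-d}$.
\end{lemma}
\begin{proof}
We may assume that $z/r\in K$. The point $w=(z'-z)/(r'-r)$ lies in $[-1,1]^d\subseteq K$, and $z'/r'$ is the convex combination of $z/r$ and $w$ with weights $r/r'$ and $1-r/r'$. By concavity,
\[
 r'\rho(z'/r')^{1/m}\ \ge\ r\,\rho(z/r)^{1/m}+(r'-r)\,\rho(w)^{1/m}.
\]
Keep one of the two terms on the right and raise to the power $m$.
\end{proof}

In particular, $r^DP_r$ is non-decreasing in $r$. This suggests the following notion of perturbation.

\begin{definition}[Stability]\label{def:stable}
Let $r\in[r_0,2r_0]$ and $0<\delta\le r_0/2$. A probability kernel $\tP$ on $S$ is \emph{$\delta$-close} to $P_r$ if
\begin{equation}\label{eq:close}
 (r-\delta)^DP_{r-\delta}\ \le\ r^D\tP\ \le\ (r+\delta)^DP_{r+\delta}.
\end{equation}
The amplitude $r$ is \emph{$(\delta,\eps)$-stable} if, for every such $\tP$, the laws of $\Lim$ under $(\mu,\tP)$ and $(\mu,P_r)$ have the same support and differ by at most $\eps$ on every event.
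\end{definition}

By Lemma~\ref{lem:dilation}, replacing $f$ by any measurable map within distance $\delta$ of it gives a $\delta$-close kernel. Such a change can create and destroy transitions.

Our argument has three steps. Lemmas~\ref{lem:blocks} and~\ref{lem:sampling} extract a finite chain from every close kernel. Lemmas~\ref{lem:monotone} and~\ref{lem:paths} describe how its entries depend on $r$. Theorem~\ref{thm:stability} then counts the amplitudes at which an entry changes quickly.

We use the following fact twice, which follows by a homothety with centre $x$ and ratio $t$.
\begin{itemize}
\item[(F)] If a convex set $X\subseteq[0,1]^d$ contains a cube of side $a$, then for all $x\in X$ and $0<t\le1$ the set $\{y\in X:|y-x|\le t\}$ contains a cube of side $ta$.
\end{itemize}

\begin{lemma}[Blocks]\label{lem:blocks}
There is $a\ge M^{-O(1)}$ such that the pieces can be partitioned into $N\le Ma^{-d}$ convex \emph{blocks} $\Pi_1,\dots,\Pi_N$, each containing a cube of side $a$, with the following property. Put $c=(a/M)^d/4$. For each $i$ there is a block $\Pi_{i^+}$ whose uniform distribution $U_i$ satisfies
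\[
 P_r(s,\cdot)\ge4c\,U_i\qquad\text{for all $s\in\Pi_i$ and $r\in[r_0/2,3r_0]$.}
\]
\end{lemma}
\begin{proof}
Let $t=r_0/(8M)$. In each piece, choose a maximal set of points at pairwise Euclidean distance at least $t$. Take its Voronoi regions within the piece, breaking ties in a fixed order. These regions are convex and have diameter at most $2t$. Each contains all points of the piece at Euclidean distance less than $t/2$ from its centre. By~(F), it contains a cube of side $a=t/(4dM)$. The bound on $N$ follows by comparing volumes.

Choose $s_i\in\Pi_i$, and let $\Pi_{i^+}$ be the block containing $(g(s_i),f(s_i))$. For $s\in\Pi_i$ and $(q,x)\in\Pi_{i^+}$, we have $q=g(s)$ and $|x-f(s)|\le2t+2Mt\le r_0/2\le r$. So $P_r(s,\cdot)$ has density at least $M^{-d}$ on $\Pi_{i^+}$, while $U_i$ has density at most $a^{-d}$.
\end{proof}

Both $N$ and $1/c$ are at most $M^{O(d)}$. Call a probability kernel $\tP$ \emph{regenerative} if $\tP(s,\cdot)\ge2cU_i$ whenever $s\in\Pi_i$. Its \emph{residual} is the kernel $\tR(s,\cdot)=\tP(s,\cdot)-cU_i$, which has mass $1-c$. Put $U_0=\mu$. For $0\le i\le N$, $1\le j\le N$ and an integer $T\ge0$, define
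\[
 G_{ij}(\tP)=c\sum_{l=0}^\infty (U_i\tR^l)(\Pi_j),\qquad
 G^T_{ij}(\tP)=c\sum_{l=0}^T (U_i\tR^l)(\Pi_j).
\]
Then $\sum_jG_{ij}(\tP)=1$, and
\begin{equation}\label{eq:tail}
 0\le G_{ij}(\tP)-G_{ij}^T(\tP)\le e^{-cT}.
\end{equation}
The next lemma uses the splitting construction of Athreya and Ney~\cite{AN78} and Nummelin~\cite{Num78}.

\begin{lemma}[Sampled Chain]\label{lem:sampling}
Let $\tP$ be regenerative. Consider the chain on $\{1,\dots,N\}$ with initial distribution $(G_{0j}(\tP))_j$ and transition matrix $(G_{ij}(\tP))_{i,j\ge1}$. The recurrent class that it reaches has the same law as the set of blocks visited infinitely often under $(\mu,\tP)$.
\end{lemma}
\begin{proof}
Realise $\tP$ as follows. At a state $s\in\Pi_i$, toss a fresh coin with probability $c$ of heads. On heads, record $i$ and draw the next state from $U_i$. On tails, draw it from $\tR(s,\cdot)/(1-c)$. The recorded indices form the stated chain, so those recorded infinitely often almost surely form the recurrent class that it reaches. Each coin is independent of the history up to and including the current state. By the conditional Borel--Cantelli lemma, almost surely every block that is visited infinitely often is recorded infinitely often.
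\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $P'$ and $P''$ be regenerative, with $P'\le\lambda P''$ for some $\lambda\ge1$. Then $G^T_{ij}(P')\le\lambda^{2T}G^T_{ij}(P'')$, and $G_{ij}(P')>0$ implies $G_{ij}(P'')>0$.
\end{lemma}
\begin{proof}
Let $R'$ and $R''$ be the residuals. On $\Pi_i$ we have $cU_i\le R''$, so
\[
 R'\le\lambda R''+(\lambda-1)cU_i\le(2\lambda-1)R''\le\lambda^2R''.
\]
Now compare the sums term by term.
\end{proof}

Apply this to $P_r\le(r'/r)^DP_{r'}$ for $r\le r'$. For every $T$, it follows that
\begin{equation}\label{eq:H}
 H_{ij}(r)=r^{2DT}\,G^T_{ij}(P_r)
\end{equation}
is non-decreasing on $[r_0/2,3r_0]$. Also, $G_{ij}(P_r)$ is zero below and positive above the \emph{threshold}
\[
 t_{ij}=\inf\{r\in[r_0/2,3r_0]:G_{ij}(P_r)>0\},\qquad \inf\emptyset=\infty .
\]
There are at most $2N^2$ thresholds. Slightly above its threshold, an entry cannot be too small.

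\begin{lemma}[Short Paths]\label{lem:paths}
Let $0<\zeta<1$. Put $h=\zeta/(4M)$ and $\ell=N\lceil1+1/h\rceil^d$, and define $\Lambda$ by
\[
 e^{-\Lambda}=c\,\bigl(\tfrac12(ha)^d\zeta^mM^{-d}\bigr)^{\ell}.
\]
If $i,j\ge1$, $T\ge\ell$ and $t_{ij}+\zeta<r\le3r_0$, then $G^T_{ij}(P_r)\ge e^{-\Lambda}$.
\end{lemma}
\begin{proof}
Cut the blocks into at most $\ell$ non-empty \emph{tiles} by a grid of side $h$. Draw an edge $\Theta\to\Theta'$ between tiles if there are $s\in\Theta$ and $(g(s),x)\in\Theta'$ with $\rho_{r-\zeta}(x-f(s))>0$. Since $G_{ij}(P_{r-\zeta})>0$, some path leads from a tile of $\Pi_{i^+}$ to a tile of $\Pi_j$. Let $\Theta_0\to\dots\to\Theta_l$ be a shortest one, so that $l<\ell$.

Tiles may have tiny volume, so we enlarge them. Let $\Theta^*$ consist of the points in the block of $\Theta$ that are within distance $h$ of $\Theta$. By~(F), it has volume at least $v=(ha)^d$. Let $s$ and $x$ witness an edge $\Theta\to\Theta'$, and take any $s'\in\Theta^*$ and $(q,x')\in(\Theta')^*$. Then $q=g(s')$ and
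\[
 |(x'-f(s'))-(x-f(s))|\le2h+2Mh\le\zeta .
\]
Lemma~\ref{lem: dilation} gives $\rho_r(x'-f(s'))\ge\zeta^mM^{-d}$. The residual $R_r$ of $P_r$ is at least $P_r/2$, so $R_r(s',(\Theta')^*)\ge\frac12v\zeta^mM^{-d}$. Moreover $U_i(\Theta_0^*)\ge v$ and $\Theta_l^*\subseteq\Pi_j$. Hence
\[
 (U_iR_r^l)(\Pi_j)\ge v\bigl(\tfrac12v\zeta^mM^{-d}\bigr)^l\ge e^{-\Lambda}/c.\qedhere
\]
\end{proof}

For an integer $n\ge2$, we call the intervals $[r_0+(l-1)r_0/n,\ r_0+lr_0/n]$, for $1\le l\le n$, the \emph{$n$ windows}.

\begin{theorem}[Horizon-Free Stability]\label{thm:stability}
There is an absolute constant $C$ such that the following hold for every noisy system.
\begin{enumerate}
\item[(i)] Let $\eps,\eta\in(0,1)$ and $n\ge(M/(\eps\eta))^{Cd^2}$. Then all but at most $\eta n$ of the $n$ windows consist entirely of $(r_0/n,\eps)$-stable amplitudes.
\item[(ii)] There is a set of at most $M^{Cd}$ amplitudes such that every other $r\in[r_0,2r_0]$ is $(\delta,\eps)$-stable for every $\eps\in(0,1)$ and all sufficiently small $\delta$.
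\end{enumerate}
\end{theorem}
\begin{proof}
Let $0<\zeta<1$, to be chosen later, and take $\ell$ and $\Lambda$ from Lemma~\ref{lem:paths}. Put
\[
 \beta=\frac{\eps}{16N},\qquad T=\Bigl\lceil\ell+\frac{\Lambda+\ln(1/\beta)}{c}\Bigr\rceil ,
\]
so that $e^{-cT}\le\beta e^{-\Lambda}$. Define $H_{ij}$ by~\eqref{eq:H} with this $T$.

\medskip\noindent\emph{A criterion.} We claim that $r\in[r_0,2r_0]$ is $(\delta,\eps)$-stable if
\begin{enumerate}
\item[(a)] $\delta\le\eps cr_0/(4D)$;
\item[(b)] $[r-\delta,r+\delta]$ meets none of the intervals $[t_{ij},t_{ij}+\zeta]$, for $i\ge0$ and $j\ge1$;
\item[(c)] $H_{ij}(r+\delta)\le e^\beta H_{ij}(r-\delta)$ for all $i,j\ge1$ with $t_{ij}<r$.
\end{enumerate}
Let $\tP$ be $\delta$-close to $P_r$, and put $\gamma=D\delta/r_0\le\eps c/4$. By~\eqref{eq:close} and Bernoulli's inequality, both $\tP$ and $P_r$ dominate $(1-\gamma)P_{r-\delta}$. In particular, $\tP$ is regenerative.

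Suppose that $t_{ij}>r$. Then $t_{ij}>r+\delta$ by~(b), and Lemma~\ref{lem:monotone} gives $G_{ij}(\tP)=G_{ij}(P_r)=0$.

Suppose instead that $t_{ij}<r$. Then $t_{ij}+\zeta<r-\delta$, and the same lemma shows that both entries are positive. It also shows that $r^{2DT}G^T_{ij}(\tP)$ and $r^{2DT}G^T_{ij}(P_r)$ lie between $H_{ij}(r-\delta)$ and $H_{ij}(r+\delta)$. For $i\ge1$, condition~(c) implies that these two numbers differ by a factor of at most $e^\beta$. By Lemma~\ref{lem:paths}, the truncation error in~\eqref{eq:tail} is at most $\beta G^T_{ij}(P_r)$. Therefore, for $i,j\ge1$,
\begin{align*}
 G_{ij}(\tP)&\le(e^\beta+\beta)\,G^T_{ij}(P_r)\le e^{2\beta}G_{ij}(P_r),\\
 G_{ij}(P_r)&\le(1+\beta)\,G^T_{ij}(P_r)\le e^{2\beta}G_{ij}(\tP).
\end{align*}
By Lemma~\ref{lem:fw}, the two sampled chains have the same recurrent classes. From any state, their probabilities of reaching any given set of classes differ by at most $e^{4\beta N}-1\le\eps/2$.

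It remains to compare their initial distributions, which we have seen to have the same support. At every state, the signed measure $\tR-R_r=\tP-P_r$ has total variation norm at most $2\gamma$. By telescoping, $\mu\tR^l-\mu R_r^l$ has norm at most $2\gamma l(1-c)^{l-1}$. Hence
\[
 \sum_j|G_{0j}(\tP)-G_{0j}(P_r)|\le2\gamma c\sum_{l\ge1}l(1-c)^{l-1}=\frac{2\gamma}{c}\le\frac\eps2 .
\]
Blocks refine pieces, so Lemma~\ref{lem:sampling} proves the claim.

\medskip\noindent\emph{Proof of (i).} Take $\zeta=\eta r_0/(4N^2)$ and $\delta=r_0/n$. Writing $\bar M=M/(\eps\eta)$, we have
\[
 1/\zeta,\ 1/\beta\le\bar M^{O(d)}\qquad\text{and}\qquad\ell,\ \Lambda,\ T\le\bar M^{O(d^2)} .
\]
None of these quantities depends on $n$. Condition~(a) holds if $C$ is large enough.

The \emph{extension} of a window $[b,b+\delta]$ is $[b-\delta,b+2\delta]$. First discard each window whose extension meets an interval $[t_{ij},t_{ij}+\zeta]$. This removes at most $2N^2(\zeta/\delta+4)=\eta n/2+8N^2$ windows.

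Next, for each $i,j\ge1$, discard the windows with $b-\delta>t_{ij}+\zeta$ and
\[
 \ln H_{ij}(b+2\delta)-\ln H_{ij}(b-\delta)>\beta .
\]
On $(t_{ij}+\zeta,3r_0]$, Lemma~\ref{lem:paths} gives
\[
 e^{-\Lambda}(r_0/2)^{2DT}\le H_{ij}\le(3r_0)^{2DT}.
\]
So the monotone function $\ln H_{ij}$ increases there by at most $\Lambda+4DT$. Apart from endpoints, each point lies in at most three extensions. Each pair $(i,j)$ thus removes at most $3(\Lambda+4DT)/\beta$ windows.

In total we have discarded at most
\[
 \frac{\eta n}2+8N^2+\frac{3N^2(\Lambda+4DT)}\beta\ \le\ \frac{\eta n}2+\bar M^{O(d^2)}\ \le\ \eta n
\]
windows, if $C$ is large enough. Every amplitude in a remaining window satisfies~(b) and, by monotonicity of $H_{ij}$, also~(c).

\medskip\noindent\emph{Proof of (ii).} The thresholds do not depend on $\eps$, and there are at most $2N^2\le M^{Cd}$ of them. Suppose that $r$ is not a threshold, and choose $\zeta$ smaller than half its distance to every threshold. The map $r\mapsto\rho_r$ is continuous in $L^1$, so each $H_{ij}$ is continuous. If $i\ge1$ and $t_{ij}<r$, then $H_{ij}(r)>0$ by Lemma~\ref{lem:paths}. Hence (a), (b) and (c) hold for all small $\delta$.
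\end{proof}

In Example~\ref{ex:game}, the theorem says that polynomial accuracy in the dynamics suffices at most amplitudes, although the game is exponentially long.

\section{Complete Certificate Synthesis for Almost-Sure and Quantitative Reactivity}

We now turn stability into certificates. A simple existing rule is enough. It combines a stochastic invariant~\cite{AGR25,HMSZ25} with Streett supermartingales~\cite{AGR24}, in the generalised form of Kura and Unno~\cite{KU26}.

\paragraph{Proof Rule.}
Let $P$ be a kernel. Write $PV(s)=\int V(s')\,P(s,\mathrm ds')$ and $\mu V=\int V\,\mathrm d\mu$. A \emph{certificate} consists of bounded measurable functions $V,W_1,\dots,W_k\colon S\to\Real_{\ge0}$ such that, with $I=\{V<1\}$,
\begin{align}
 PV(s)&\le V(s)&&\text{for all }s\in I,\label{eq:V}\\
 PW_i(s)&\le W_i(s)-\mathbf 1_{A_i}(s)&&\text{for all $s\in I\setminus B_i$ and $1\le i\le k$.}\label{eq:W}
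\end{align}

\begin{lemma}[The Proof Rule is Sound]\label{lem:sound}
If a certificate exists, then $L$ has probability at least $1-\mu V$ under $(\mu,P)$.
\end{lemma}
\begin{proof}
The process $V(\Phi_l)$, stopped on leaving $I$, is a non-negative supermartingale. So $I$ is left with probability at most $\mu V$. By~\eqref{eq:W}, the expected number of visits to $A_i$ from any time $l$ until the next entry into $B_i\cup I^{\mathsf c}$ is at most $\sup W_i$. Almost surely, this number is finite for all $i$ and $l$. A trajectory that stays in $I$ and satisfies $\Fin(B_i)$ makes no such entry after some time, so it almost surely satisfies $\Fin(A_i)$.
\end{proof}

\paragraph{Synthesis Algorithm.}
Fix $r\in[r_0,2r_0]$ and $\delta\le r_0/2$. Partition the pieces into finitely many \emph{cells}. For each cell $Z$, choose a point $y_Z$ with
\begin{equation}\label{eq:y}
 |f(s)-y_Z|\le\delta/2\qquad\text{for all }s\in Z.
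\end{equation}
Let $\Gamma_{Z,t}$ be the law of $(g(Z),y_Z+t\xi)$, and define the measures
\[
 \lo_Z=\Bigl(\frac{r-\delta/2}{r}\Bigr)^{D}\Gamma_{Z,r-\delta/2},\qquad
 \hi_Z=\Bigl(\frac{r+\delta/2}{r}\Bigr)^{D}\Gamma_{Z,r+\delta/2}.
\]
Let $\mathcal P_Z$ be the polytope of probability vectors $\nu$ on the cells such that $\lo_Z(Z')\le\nu(Z')\le\hi_Z(Z')$ for every cell $Z'$. A \emph{resolution} is a finite Markov chain on the cells whose row at each $Z$ lies in $\mathcal P_Z$, with initial distribution induced by $\mu$.

\begin{lemma}[Abstraction]\label{lem:abstraction}
For every $s\in Z$, the vector $(P_r(s,Z'))_{Z'}$ lies in $\mathcal P_Z$. Conversely, every resolution is the sequence of cells visited under some kernel that is $\delta$-close to $P_r$.
\end{lemma}
\begin{proof}
For $s\in Z$, four applications of Lemma~\ref{lem:dilation} give
\[
 (r-\delta)^DP_{r-\delta}(s,\cdot)\le r^D\lo_Z\le r^DP_r(s,\cdot)\le r^D\hi_Z\le(r+\delta)^DP_{r+\delta}(s,\cdot).
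\]
The inner inequalities prove the first claim. Now let $\nu_Z\in\mathcal P_Z$ be given for each $Z$. For $s\in Z$, define $\tP(s,\cdot)$ on each cell $Z'$ as a convex combination of the restrictions of $\lo_Z$ and $\hi_Z$ to $Z'$ that has mass $\nu_Z(Z')$. This kernel depends only on the cell of $s$, and it is $\delta$-close by the outer inequalities.
\end{proof}

We call a system \emph{effective} if the following hold. The pieces are given by rational linear inequalities, strict or not, and $r_0$ is rational. The map $f$ can be evaluated at rational points, to precision $\delta$, in time polynomial in $1/\delta$ and the input length. The density $\rho$ is piecewise polynomial of degree at most $M$, with rational coefficients, on rational polytopes. The distribution $\mu$ is concentrated at a rational point or is uniform on a rational polytope. In fixed dimension, the masses $\lo_Z(Z')$, $\hi_Z(Z')$ and $\mu(Z')$ for rational data are then rational, and are computable in polynomial time by triangulation.

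\begin{theorem}[Synthesis in Smoothed Polynomial Time]\label{thm:main}
Fix $d$. There is a deterministic algorithm that takes an effective noisy system, a Streett condition, a rational $r\in[r_0,2r_0]$ and an integer $n\ge2$. In time polynomial in $n$, $M$ and the input length, it outputs a piecewise constant certificate for $P_r$. In particular, $1-\mu V\le p(r)$ always holds. If $r$ is $(r_0/n,\eps)$-stable, then
\begin{equation}\label{eq:complete}
 1-\mu V\ge p(r)-\eps,\qquad\text{and}\qquad\mu V=0\iff p(r)=1.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] for $n\ge(M/(\eps\eta))^{Cd^2}$, \eqref{eq:complete} holds throughout all but at most $\eta n$ of the $n$ windows;
\item[(ii)] outside a set of at most $M^{Cd}$ amplitudes, \eqref{eq:complete} holds for every $\eps$ once $n$ is large enough.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\delta=r_0/n$. Cut the pieces into cells by a grid of side $\delta/(8M)$. Obtain $y_Z$ by evaluating $f$ at a rational point of $Z$ to precision $\delta/8$. There are polynomially many cells, and~\eqref{eq:y} holds.

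\medskip\noindent\emph{The certificate.} Consider the finite Markov decision process on the cells whose actions at $Z$ are the vertices of $\mathcal P_Z$. Let $\mathit{Bad}$ be the union of all end components that, for some $i$, meet $A_i$ and avoid $B_i$. We use two standard facts about finite Markov decision processes.
\begin{itemize}
\item The maximal probability of violating the Streett condition equals the maximal probability of reaching $\mathit{Bad}$~\cite{dA97}. It is attained at all states by one memoryless policy, because the violation is a Rabin condition~\cite{CAH05}.
\item Maximal reachability probabilities and maximal expected total non-negative rewards are the least non-negative solutions of their Bellman inequalities. The latter are finite if no state with positive reward lies in an end component~\cite{dA97,Put94}.
\end{itemize}
Let $V$ be the maximal probability of reaching $\mathit{Bad}$, and put $I=\{V<1\}$. Let $W_i$ be the maximal expected number of visits to $A_i$ before leaving $I\setminus B_i$. An end component inside $I\setminus B_i$ that met $A_i$ would lie in $\mathit{Bad}$, which is disjoint from $I$. So $W_i$ is finite. The Bellman inequalities give
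\begin{equation}\label{eq:bellman}
 \max_{\nu\in\mathcal P_Z}\nu\cdot V\le V(Z),\qquad
 \max_{\nu\in\mathcal P_Z}\nu\cdot W_i\le W_i(Z)-\mathbf 1_{A_i}(Z)
\end{equation}
for the cells of $I$ and of $I\setminus B_i$, respectively. By Lemma~\ref{lem:abstraction}, these imply~\eqref{eq:V} and~\eqref{eq:W} for $P_r$.

\medskip\noindent\emph{Running time.} We do not enumerate vertices. The set $\mathit{Bad}$ is the union, over $i$, of those maximal end components in the complement of $B_i$ that meet $A_i$. The usual computation of maximal end components repeatedly refines strongly connected components. For a cell $Z$ and a set $Y$ of cells, it only needs the union of the supports of those $\nu\in\mathcal P_Z$ that are supported in $Y$. Linear programming provides this set.

By Farkas' lemma, each constraint of the form~\eqref{eq:bellman} is equivalent to a linear system of polynomial size with auxiliary variables. Hence $V$, and then each $W_i$, is obtained from one linear program that minimises the sum of its values.

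\medskip\noindent\emph{Accuracy.} By the first fact above, $1-\mu V$ is the probability of $L$ in some resolution. By Lemma~\ref{lem:abstraction}, it is the probability of $L$ under a kernel that is $\delta$-close to $P_r$. The event $L$ is determined by $\Lim$, so stability gives both parts of~\eqref{eq:complete}. Statements (i) and (ii) follow from Theorem~\ref{thm:stability}.
\end{proof}

\begin{remark}[A Stopping Rule]
One need not know whether $r$ is stable. Run the algorithm on a property and on its negation (Remark~\ref{rem:regular}) for $n=2,4,8,\dots$, until the two certified bounds enclose $p(r)$ in an interval of length $2\eps$. This procedure halts at all but finitely many amplitudes. For every $\eta$, it halts in time polynomial in $M/(\eps\eta)$ and the input length, outside a finite union of intervals of total length at most $\eta r_0$.
\end{remark}

\paragraph{Control.}
Let $f(s,u)$ also depend on an input $u\in[0,1]^{d'}$. Assume that it is effective, is $M$-Lipschitz in $(s,u)$ on each piece, and satisfies item~5 of Definition~\ref{def:system} for every input. A controller $\pi\colon S\to[0,1]^{d'}$ that is $M$-Lipschitz on each piece yields a noisy system of size $M^2$. Write $p_\pi(r)$ for its probability of $L$. With $\delta=r_0/n$, cut the pieces into cells by a grid of side $\delta/(8M^2)$. A \emph{grid controller} is constant on each cell, with coordinates that are multiples of $\delta/(8M)$.

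\begin{corollary}[Certified Controllers]\label{cor:control}
Let $\pi$ be as above, and let $n\ge(M^2/(\eps\eta))^{Cd^2}$. For every rational $r$ in all but at most $\eta n$ of the windows, some grid controller has a certificate with $1-\mu V\ge p_\pi(r)-\eps$, and with $\mu V=0$ if $p_\pi(r)=1$. For fixed $d$, the certificate is computable from the grid controller in polynomial time.
\end{corollary}
\begin{proof}
Choose a rational $s_Z$ in each cell $Z$, and round $\pi(s_Z)$ to a grid input $u_Z$. Let $y_Z$ approximate $f(s_Z,u_Z)$ within $\delta/8$. For $s\in Z$, both $f(s,u_Z)$ and $f(s,\pi(s))$ are within $\delta/2$ of $y_Z$. So the same polytopes $\mathcal P_Z$ serve both closed loops. The certificate built in Theorem~\ref{thm:main} is valid for the first. It satisfies~\eqref{eq:complete} at the stable amplitudes of the second.
\end{proof}

\paragraph{Limits of Automation.}
The exceptional windows in Corollary~\ref{cor:control} depend on $\pi$, so it does not approximate the optimal value. We show that no algorithm does. We also show that Theorem~\ref{thm:main} needs both its exceptional amplitudes and a bounded state space. Without noise, undecidability is classical already in dimension two~\cite{KCG94}.

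\begin{theorem}[Undecidable Extensions]\label{thm:limits}
From a two-counter machine one can compute each of the following piecewise affine systems, with uniform noise and an absorbing mode \emph{Halt}.
\begin{enumerate}
\item[(i)] An effective noisy system with $d=4$, and a rational amplitude at which \emph{Halt} is reached with probability $1$ if the machine halts, and $0$ otherwise.
\item[(ii)] A controlled noisy system with $d=5$ such that, at every $r\in[r_0,2r_0]$, the supremum over all strategies of the probability of reaching \emph{Halt} is $1$ if the machine halts, and at most $4/5$ otherwise.
\item[(iii)] A system on $Q\times\Real^3$ in which, at every $r\le1/2$, \emph{Halt} is reached with probability $1$ if the machine halts, and $0$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The machine starts with both counters zero. Its instructions are increments and test-and-decrements, and they serve as modes. Let $\xi$ be uniform on $(-2,2)^d$, so each coordinate receives noise uniform on $(-w,w)$, where $w=2r$.

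\medskip\noindent(i) We work in $[-2,4]^4$ with $r_0=1/400$, and rescale at the end. A counter with value $v_j$ is represented by two coordinates $l_j,h_j$ with $2^{-v_j}\in[l_j,h_j]$. Initially all four equal $1$. A state is \emph{valid} if $-1/4\le l_j\le h_j\le5/4$ and $h_j-l_j\le1/4$ for $j=1,2$.

At a valid state, the current instruction is executed. An increment halves $l_j$ and $h_j$. A test takes the zero branch if $l_j>1/2$, and otherwise doubles $l_j$ and $h_j$ and takes the other branch. At an invalid state, the machine restarts with all coordinates set to $1$. In \emph{Halt}, the mode is kept and all coordinates are set to $1$. In every case, an offset $u$ is finally subtracted from each $l_j$ and added to each $h_j$. Testing the linear conditions in a fixed order partitions the box into polytopes with non-empty interior, so this is an effective noisy system.

Take $r=3/800$ and $u=w$. The offset and the noise together can only widen the intervals. So they always contain $2^{-v_j}$, and tests at valid states are correct: $v_j=0$ forces $l_j\ge3/4$, and $v_j\ge1$ forces $l_j\le1/2$. Hence \emph{Halt} is not reached if the machine runs forever.

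If the machine halts in $b$ steps, then every attempt ends within $b+1$ steps. An attempt succeeds if each endpoint is moved outwards by less than $2^{-b-5}$ at each of its steps, including the restart. This has a fixed positive probability, so almost surely some attempt succeeds.

\medskip\noindent(ii) Let the controller choose $u\in[1/200,1/100]$ at every step. Add a fifth coordinate, initially $-1$, which is reset at every step to $-u$ plus noise. Whenever it is positive outside \emph{Halt}, the next mode is an absorbing trap. If the machine halts, the constant input $u=w$ reaches \emph{Halt} almost surely, as in~(i).

Suppose that the machine runs forever. Say that a coordinate \emph{errs} if its noise more than cancels its offset. Given the past and the input, each coordinate errs with the same probability $\max\{w-u,0\}/(2w)$. Let $E$ be the event that there is a first step with an error and that the fifth coordinate errs at this step. Let $E'$ be the event that there is such a step and the fifth coordinate does not err at it. A union bound at each step shows that $E'$ is at most four times as likely as $E$. The two events are disjoint, so $E'$ has probability at most $4/5$. Reaching \emph{Halt} requires $E'$.

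\medskip\noindent(iii) Start at $(x_0,x_1,x_2)=(100,100,100)$, and represent $v_j$ by $x_j/x_0\approx2^{-v_j}$. Test for zero by $x_j>\frac34x_0$, halve or double $x_j$ as before, and multiply all coordinates by $8$ at every step. In the noiseless run, every coordinate grows by a factor of at least $4$ per step. While the noisy run takes the same branches, the ratio of each noisy coordinate to its noiseless value changes at step $l\ge1$ by at most $4^{-l}/100$. So these ratios stay in $[0.99,1.01]$, and by induction all tests are correct.
\end{proof}

Non-halting is not recursively enumerable. By~(i), no sound family of finite, effectively checkable certificates can therefore be complete for safety at every amplitude.

\section{Related Work}

Supermartingale rules for $\omega$-regular properties were developed in~\cite{AGR24,AGR25,HMSZ25,KU26}, with synthesis procedures that search a given family of templates. The completeness theorems of~\cite{MS25,AGIR26,KU26,LMSS26} cover far more systems than ours, including null-recurrent ones, but they concern the existence of certificates. Recent work obtains certificates from value functions~\cite{ACGMR26}. Our theorem fixes a finite template, bounds its size, and compares the certified bound with the true probability.

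Grid abstractions of stochastic hybrid systems come with finite-horizon error bounds~\cite{AKLP10}. Tkachev and Abate~\cite{TA14} identified absorbing sets as the obstacle to infinite horizons. Interval and game abstractions give sound bounds~\cite{LAB15,DC21,MMSS24}, and Meng and Liu~\cite{ML22} prove completeness relative to a system with added adversarial perturbations. The analysis of finite interval chains is well understood~\cite{CSH08,PLSS13}, and we claim no novelty for that part of Theorem~\ref{thm:main}. What Theorem~\ref{thm:stability} adds is a polynomial rate at which such an abstraction approaches the probability in the original, purely stochastic system.

The idea that noise can remove undecidability goes back at least to Fr\"anzle~\cite{Fra99} and to Asarin and Bouajjani~\cite{AB01}, who treat adversarial noise. The closest earlier result that we know is due to Braverman, Grigo and Rojas~\cite{BGR12}. They show that the ergodic measures of a compact system with uniform noise are computable for almost every amplitude, and the idea of excluding some amplitudes is theirs. Their complexity bounds assume unique ergodicity or analytic noise, and have constants that depend on the system and the amplitude. Space bounds for analytic systems with Gaussian noise appear in~\cite{BRS17}. Our bound is uniform over all systems of a given size, and it covers the probabilities of absorption into competing recurrent classes.

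Besides splitting~\cite{AN78,Num78}, our proof borrows two tools. Lemma~\ref{lem:fw} underlies the perturbation bounds of Solan~\cite{Sol03} and Chatterjee~\cite{Cha12}, which require finitely many states and identical supports. A grid approximation preserves neither the supports nor the number of states, which is why we apply the lemma to the sampled chain. Choosing a scale at which a monotone quantity barely grows is a familiar device, used for example for Bourgain's regular Bohr sets~\cite{Bou99}.

\section{Conclusion}

For bounded systems with additive noise in every coordinate, complete $\omega$-regular verification by scalar-valued supermartingales can be automated. One procedure, based on linear programming, is sound at every noise amplitude and converges at all but finitely many. In fixed dimension it takes polynomial time at most amplitudes, however slowly the system mixes.

The bound is theoretical: the grid has $(M/(\eps\eta))^{O(d^3)}$ cells. We do not know whether the exponent can be made linear in $d$, as it is for finite horizons. We also leave open which controllability conditions would allow noise in only some of the coordinates.

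\end{document}
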